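\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Omone}{\Omega^{(1)}}
\newcommand{\Omt}{\Omega^{(2)}}
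\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Models of spherical homogeneous spaces]
{Models of spherical homogeneous spaces\\ via Richardson's dense orbit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a spherically closed spherical subgroup of a connected reductive group $G$
in characteristic 0, and let $G_0$ be a model of $G$ over a subfield $k_0$.
By a theorem of Borovoi, $G/H$ has a $G_0$-equivariant $k_0$-model
as soon as the $*$-action preserves its combinatorial invariants,
for instance, when $G_0$ is an inner form.
We give a short proof that needs neither Losev's theorems nor any classification.
We embed $G/H$ into a product of projective spaces
and characterize the image by two Galois-invariant conditions.
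The characterization rests on the fact that a parabolic subgroup
has a dense orbit in its nilradical.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic 0,
and let $G_0$ be a model of $G$ over a subfield $k_0\subset k$, so that $G=G_0\times_{k_0}k$.
A {\em $G_0$-equivariant $k_0$-model} of a $G$-variety $Y$ consists of a $G_0$-variety $Y_0$ over $k_0$
and a $G$-equivariant isomorphism $Y_0\times_{k_0}k\simeq Y$.
The model $G_0$ defines the $*$-action of $\Gamma=\Aut(k/k_0)$ on the based root datum of $G$.
When this action is trivial, one calls $G_0$ an {\em inner form}.

Let $Y=G/H$ be {\em spherical}: a Borel subgroup $B\subset G$ has an open orbit in $Y$.
The $B$-stable prime divisors of $Y$ are its {\em colors}; they form a finite set $\sD$.
The subgroup $H$ is {\em spherically closed} if the identity is the only element of
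$\Aut^G(Y)=\sN_G(H)/H$ that fixes every color.
Our aim is to give a simple proof of the following result.

\begin{theorem}[\rm Borovoi {\cite[Theorem 0.2]{Borovoi}}]\label{t:intro}
The spherical homogeneous space $Y=G/H$ has a $G_0$-equivariant $k_0$-model, provided that
\begin{enumerate}
\item[\rm(i)] the $*$-action defined by $G_0$ is trivial, and
\item[\rm(ii)] the subgroup $H$ is spherically closed.
\end{enumerate}
\end{theorem}

We prove it in its general form \cite[Theorem 9.2]{Borovoi}, in which the $*$-action is only
required to preserve the combinatorial invariants of $Y$; see Theorem \ref{t:main} below.
It turns out that no hypothesis on the valuation cone is needed.

Borovoi's theorem grew out of work of Akhiezer \cite{Akhiezer} and Cupit-Foutou \cite{CF-real}
on real structures.
Its proof in \cite{Borovoi} has two deep inputs.
One is Losev's uniqueness theorem \cite[Theorem 1]{Losev},
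which shows that the Galois conjugates of $H$ are conjugate to $H$ in $G$.
The other is the existence of automorphisms of $Y$ that exchange prescribed pairs of colors.
Gagliardi \cite[Appendix B]{Borovoi} derives this from the description of $\Aut^G(Y)$
by Knop \cite{Knop-Aut} and Losev \cite[Theorem 2]{Losev} and from Luna's axioms.
A second proof is contained in the more general criterion of Borovoi and Gagliardi \cite{BG},
which is obtained from the moduli scheme of Alexeev and Brion \cite{AB} and a twisting argument.

We use none of these results.
The equations of the colors embed $Y$ into a product of projective spaces
$\PP=\prod_{D\in\sD}\PP(V_D)$, and this product has an evident $k_0$-model.
So it is enough to see that $Y\subset\PP$ is $\Gamma$-stable.
Unique factorization gives two properties of the points of $Y$ (Definition \ref{d:type}),
both preserved by $\Gamma$, and we show that these properties characterize $Y$
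(Theorem \ref{t:orbit}).
To this end we attach to the leading term of the difference of two such points
a semi-invariant of degree at most 2 of a parabolic subgroup on its nilradical.
Such semi-invariants are controlled by the following classical theorem,
which is our only input besides basic facts on algebraic groups, their representations, and descent.

\begin{theorem}[\rm Richardson \cite{Richardson}]\label{t:Richardson}
A parabolic subgroup $P$ of a connected semisimple $k$-group has a dense orbit
in the Lie algebra of the unipotent radical of $P$.
\end{theorem}

\begin{example}
If $G={\rm PGL}_2$ and $H$ is a maximal torus, then $\PP=\PP^1\times\PP^1$,
and $Y$ is the complement of the diagonal.
Our model is the complement of the diagonal in the square of the conic of Borel subgroups of $G_0$.
\end{example}

\begin{remark}
Theorem \ref{t:orbit} is a form of Losev's uniqueness theorem for spherically closed subgroups.
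The idea of proving uniqueness by looking at torus weights near a sum of lowest weight vectors
comes from the theory of \cite{AB}, as developed by Cupit-Foutou \cite{CF-wonderful}
and by Avdeev and Cupit-Foutou \cite{ACF}; these are the works closest to ours.
There the necessary properties of the weights result from a long explicit computation of a tangent space.
What seems to be new here is that this computation can be replaced by Theorem \ref{t:Richardson}.
\end{remark}

The article is organized as follows.
In Section \ref{s:colors} we construct the embedding $Y\subset\PP$.
In Sections \ref{s:leading} and \ref{s:forms} we characterize its image.
In Section \ref{s:models} we prove the main theorem.
In Section \ref{s:complements} we recover the results of \cite{Borovoi}
on the number of models and on spherical embeddings.

\medskip
\noindent
{\em Notation and assumptions.}

Throughout, $H$ is spherical and spherically closed.
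The center of $G$ lies in $B$, so it fixes all colors and therefore acts trivially on $Y$.
Hence an equivariant model of $Y$ is the same thing for $G_0$, for its adjoint group,
and for the simply connected cover of the latter; the colors, the weights of $B$-eigenfunctions,
and $\Aut^G(Y)$ do not change either.
Thus {\em we may and shall assume that $G$ is semisimple and simply connected.}

$T\subset B$ is a maximal torus, $R^+\supset S$ are the sets of positive and of simple roots,
$\N=\{0,1,2,\dots\}$, and $\hgt\theta$ is the height of $\theta\in\N S$.

$(\,,\,)$ denotes the Killing form of $\fg={\rm Lie}\,G$ and the induced scalar product of weights.
Root vectors are chosen with $(e_\beta,e_{-\beta})=1$, and $e_\theta=0$ if $\theta$ is not a root.
The span of the $e_{-\beta}$, $\beta\in R^+$, is denoted by $\fu^-$.

\section{Equations of colors}\label{s:colors}

The results of this section are known; see Luna \cite{Luna}, Foschi \cite{Foschi},
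Brion \cite{Brion}, and Bravi and Luna \cite[Lemma 2.4.2]{BL}.
We include the short proofs.

\begin{subsec}\label{ss:invariants}
Let $\sX$ be the lattice of weights of rational $B$-eigenfunctions on $Y$.
The eigenfunction of weight $\theta\in\sX$ is unique up to a scalar; we write its divisor as
\[ \dv\theta=\sum_{D\in\sD}\theta_D\, D\ \in\Z^\sD. \]
For $D\in\sD$, let $\rho(D)\in\Hom(\sX,\Q)$ be the map $\theta\mapsto\theta_D$,
and let $\vs(D)$ be the set of $\alpha\in S$ such that the minimal parabolic subgroup
$P_\alpha\supset B$ does not preserve $D$.
Put $\sD(\alpha)=\{D\mid\alpha\in\vs(D)\}$ and $\zeta=(\rho,\vs)$.
We denote by $\Omega$ the image of $\zeta$,
and by $\Omega^{(i)}$ the set of elements of $\Omega$ with exactly $i$ preimages.
\end{subsec}

\begin{subsec}\label{ss:equations}
For a character $\lambda$ of $B$ put
\[ V_\lambda=\{f\in k[G]\mid f(b^{-1}g)=\lambda(b)f(g)\ \text{ for } b\in B,\ g\in G\}. \]
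We let $G$ act on $V_\lambda$ by right translations.
By the Borel--Weil theorem, $V_\lambda$ is a simple module with lowest weight $-\lambda$
if $\lambda$ is dominant, and is zero otherwise.
Note that $V_\lambda V_\mu\subset V_{\lambda+\mu}$.

The ring $k[G]$ is factorial and its units are constant.
Therefore the preimage in $G$ of a color $D$, which is a reduced divisor, has an equation $f_D$,
and $f_D$ is an eigenvector of $B\times H$.
Let $\lambda_D$ be its $B$-weight, and write $V_D=V_{\lambda_D}$.
For $d\in\Z^\sD$ we write $f^d=\prod f_D^{d_D}$, and similarly for other families indexed by $\sD$.
The eigenfunction of weight $\theta\in\sX$ pulls back to a scalar multiple of $f^{\dv\theta}$, whence
\begin{equation}\label{e:theta}
\theta=\sum_{D\in\sD}\theta_D\,\lambda_D\quad\text{for }\theta\in\sX.
\end{equation}
We set
\[ V=\bigoplus_{D\in\sD}V_D,\qquad \PP=\prod_{D\in\sD}\PP(V_D). \]
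A vector $v=(v_D)\in V$ with all $v_D\ne0$ defines a point $[v]\in\PP$.
\end{subsec}

\begin{definition}\label{d:type}
Let $K\subset G$ be the stabilizer of a point $[v]\in\PP$,
and let $\chi_D$ be the character by which $K$ acts on $v_D$.
We say that $[v]$ is {\em of type $Y$} if
\begin{enumerate}
\item[(A)] every $K$-eigenvector in every $V_\lambda$ is a scalar multiple of $v^d$ for some $d\in\N^\sD$;
\item[(B)] $\{d\in\Z^\sD\mid\chi^d=1\}=\dv\sX$.
\end{enumerate}
The set of points of type $Y$ is clearly $G$-stable.
\end{definition}

\begin{lemma}\label{l:embedding}
The point $[f]\in\PP$ defined by $f=(f_D)$ has stabilizer $H$ and is of type $Y$.
\end{lemma}

\begin{proof}
The divisor of an $H$-eigenvector in $V_\lambda$ is the pullback of an effective $B$-stable divisor on $Y$.
Hence this eigenvector is a scalar multiple of some $f^d$ with $d\in\N^\sD$.
For $d\in\Z^\sD$, the rational function $f^d$ is $H$-invariant if and only if
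it comes from a $B$-eigenfunction on $Y$, that is, $d\in\dv\sX$.

It remains to show that the stabilizer $K\supset H$ of $[f]$ equals $H$.
By Chevalley's theorem, $H$ is the stabilizer of a line $ku$ in a finite direct sum of modules $V_\lambda$.
The nonzero components of $u$ are $H$-eigenvectors, hence monomials in the $f_D$, hence $K$-eigenvectors.
Thus $H$ is the subgroup of $K$ on which certain characters of $K$ agree, and so $K\subset\sN_G(H)$.
Since $K$ fixes all colors and $H$ is spherically closed, $K=H$.
\end{proof}

From now on we identify $Y$ with the orbit $G\cdot[f]\subset\PP$.

\begin{lemma}\label{l:weights}
Let $\alpha\in S$, and put $n_D=\langle\lambda_D,\alpha^\vee\rangle$. Then:
\begin{enumerate}
\item[\rm(i)] $\sum_D n_D\le2$, and $n_D>0$ if and only if $D\in\sD(\alpha)$;
\item[\rm(ii)] $n_D=2$ if and only if $\sD(\alpha)=\{D\}$ and $\alpha^\vee|_\sX=2\rho(D)\neq0$.
\end{enumerate}
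In particular, the weights $\lambda_D$ are determined by $\sX$ and $\zeta$.
\end{lemma}

\begin{proof}
(i) The group $P_\alpha$ preserves $D$ if and only if it preserves the line $kf_D$
under left translations, that is, $n_D=0$.
Regard $\prod f_D$ as a section of a line bundle on $B\backslash G$.
Its divisor is reduced and $H$-stable.
Since the characteristic is 0, a general fiber $\ell\simeq\PP^1$ of $B\backslash G\to P_\alpha\backslash G$
meets this divisor in $\sum n_D$ distinct points.
The stabilizer of $\ell$ in $H$ permutes these points,
and it is transitive on the intersection of $\ell$ with the open $H$-orbit, an infinite set.
A finite set of three or more points of $\PP^1$ has finite stabilizer in ${\rm PGL}_2$, so $\sum n_D\le2$.

(ii) If $\sD(\alpha)=\{D\}$, then $\alpha^\vee|_\sX=n_D\,\rho(D)$ by \eqref{e:theta}.
So it suffices to show that $n_D=2$ implies $2\alpha\in\sX$.
Let $\fg$ act on $k[G]$ through left translations, and let $\partial$ be the action of $e_{-\alpha}$.
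The restriction of $f_D$ to the fiber through $Bg$ is the quadratic polynomial
$(f_D+t\,\partial f_D+\frac12t^2\partial^2f_D)(g)$ in an affine coordinate $t$.
By the proof of (i), its discriminant $\Delta=(\partial f_D)^2-2f_D\,\partial^2f_D$ is a nonzero function on $G$.
It is killed by $e_\beta$ for $\beta\in S\smallsetminus\{\alpha\}$, because $e_\beta$ commutes with $\partial$.
It is killed by $e_\alpha$, because $e_\alpha\partial^if_D=(\lambda_D,\alpha)\,\partial^{i-1}f_D$ for $i=1,2$.
Thus $f_D^2/\Delta$ is an $H$-invariant $B$-eigenfunction of weight $2\alpha$.
\end{proof}

Since no color is $G$-stable, it follows from (i) that $\Omega=\Omone\sqcup\Omt$.

\section{Leading terms}\label{s:leading}

\begin{subsec}\label{ss:slice}
We say that a vector of weight $\theta-\lambda$ in $V_\lambda$ has {\em degree} $\theta$
and {\em height} $\hgt\theta$; here $\theta\in\N S$.
Vectors of nonzero degree vanish at $1\in G$.
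Let $z_\lambda\in V_\lambda$ be the vector of degree 0 with $z_\lambda(1)=1$.
Degrees add under multiplication, and $z_\lambda z_\mu=z_{\lambda+\mu}$.
We write $V[\theta]$ for the part of $V$ of degree $\theta$, and we put $z_D=z_{\lambda_D}$, $z=(z_D)\in V[0]$.
For $\beta\in R^+$ we have $e_\beta z_D\ne0$ if and only if $(\lambda_D,\beta)>0$.

For each $\theta\ne0$ choose a complement $W_\theta$ to $k\,e_\theta z$ in $V[\theta]$. Put
\[ W=\bigoplus_{\theta\neq0}W_\theta,\qquad M=\{v\in z+W\mid [v]\text{ is of type }Y\}. \]
Every $G$-orbit in $\PP$ contains a point $[v]$ with $v\in z+W$.
Indeed, after a translation and a rescaling we have $v_D(1)=1$ for all $D$.
Then $\exp(c\,e_\beta)$, where $\beta\in R^+$, adds $c\,e_\beta z$ to the component of $v$ of degree $\beta$
and changes no other component of height $\le\hgt\beta$.
So we can correct the components one by one, in order of increasing height.

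The torus $T$ acts on $V$ by $(t*v)_D=\lambda_D(t)\,t\,v_D$, that is, by the character $\theta$ on $V[\theta]$.
We have $[t*v]=t\cdot[v]$, so this action preserves $M$.
We shall prove that $M$ is a single $T$-orbit.
\end{subsec}

\begin{definition}
A {\em leading term} is a nonzero homogeneous component of the least possible height
of a difference $v-v'$, where $v,v'\in M$, $v\ne v'$.
Let $N_\theta\subset W_\theta$ be the span of all leading terms of degree $\theta$,
and let $\Psi=\{\theta\mid N_\theta\neq0\}$.
\end{definition}

\begin{subsec}
Let $C\in\fg\otimes\fg$ be the Casimir tensor.
For $D,E\in\sD$ (possibly equal), the operator $C-(\lambda_D,\lambda_E)$ on $V_D\otimes V_E$
commutes with $G$ and kills $z_D\otimes z_E$.
Hence it kills the Cartan component, that is, the submodule generated by $z_D\otimes z_E$.
For $w\in V$ put
\[ q_{DE}(w)=\big(C-(\lambda_D,\lambda_E)\big)(w_D\otimes z_E+z_D\otimes w_E). \]
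These maps are the differentials at $z$ of Kostant's quadratic equations for the orbit of $[z]$.
They commute with $\fu^-$, because $\fu^-z=0$. For $w\in V[\theta]$ we have
\begin{equation}\label{e:q}
\begin{aligned}
q_{DE}(w)={}&-(\theta,\lambda_E)\,w_D\otimes z_E-(\theta,\lambda_D)\,z_D\otimes w_E\\
&+\sum_{\beta\in R^+}\big(e_{-\beta}w_D\otimes e_\beta z_E+e_\beta z_D\otimes e_{-\beta}w_E\big).
\end{aligned}
\end{equation}
\end{subsec}

\begin{lemma}\label{l:kernel}
Let $w\in V[\theta]$, $\theta\ne0$.
If for all $D,E$ the component of $q_{DE}(w)$ of bidegree $(\theta,0)$ vanishes, then $w\in k\,e_\theta z$.
\end{lemma}

\begin{proof}
We may assume that $w_E\ne0$ for some $E$.
Then $\theta-\lambda_E$ is a weight of $V_E$, so it is not longer than $\lambda_E$, whence $(\theta,\lambda_E)>0$.
Write $e_{-\theta}w_E=b\,z_E$ with $b\in k$.
By \eqref{e:q}, the hypothesis gives $(\theta,\lambda_E)\,w_D=b\,e_\theta z_D$ for all $D$.
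\end{proof}

\begin{lemma}\label{l:leading}
Let $w\in N_\theta$ and $D,E\in\sD$. Then $q_{DE}(w)$ is killed by $\fu^-$.
If $q_{DE}(w)\ne0$, then $\theta\in\sX$ and $\dv\theta\le D+E$.
\end{lemma}

\begin{proof}
By linearity we may assume that $w$ is a leading term of $v-v'$.
Then $\delta=v_D\otimes v_E-v'_D\otimes v'_E$ has no components of height $<\hgt\theta$,
and its component of degree $\theta$ is $u=w_D\otimes z_E+z_D\otimes w_E$.
Decompose $V_D\otimes V_E$ into simple modules.
Let
\[ p\colon V_D\otimes V_E\to V_\mu,\qquad \mu=\lambda_D+\lambda_E-\nu,\quad \nu\in\N S\smallsetminus\{0\}, \]
be the projection onto a summand other than the Cartan component; it lowers degrees by $\nu$.
Suppose that $p(u)\neq0$.

Then one of the vectors $p(v_D\otimes v_E)$, $p(v'_D\otimes v'_E)$ is nonzero.
If the first one is nonzero, it is an eigenvector of the stabilizer of $[v]$ with character $\chi_D\chi_E$.
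By (A) it is a multiple of some $v^d$ with $d\ge0$, and by (B) we have $D+E-d\in\dv\sX$.
Now \eqref{e:theta} shows that $\nu\in\sX$ and $d=D+E-\dv\nu$.
The same applies to the second vector. In either case
\[ \nu\in\sX,\qquad d=D+E-\dv\nu\ge0,\qquad p(\delta)=c\,v^d-c'(v')^d\quad\text{with } c,c'\in k. \]

We claim that $\nu=\theta$. Otherwise $0<\hgt\nu<\hgt\theta$, since $p(u)\ne0$ has degree $\theta-\nu$.
Then the component of $p(\delta)$ of degree 0, which is $(c-c')z_\mu$, vanishes.
So $p(\delta)=c\,(v^d-(v')^d)$ has no components of height $<\hgt\theta$.
But $p(u)$ is such a component, a contradiction.

Thus, modulo the Cartan component, $u$ is a sum of lowest weight vectors,
and this sum is zero unless $\theta\in\sX$ and $\dv\theta\le D+E$.
It remains to apply $C-(\lambda_D,\lambda_E)$.
\end{proof}

\begin{corollary}\label{c:leading}
Let $0\neq w\in N_\theta$. Then:
\begin{enumerate}
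\item[\rm(i)] $\theta\in\sX$, and $\theta_D\le2$ for all $D\in\sD$;
\item[\rm(ii)] $e_{-\beta}w\in k\,e_{\theta-\beta}z$ for all $\beta\in R^+\smallsetminus\{\theta\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $w\in W_\theta$, by Lemma \ref{l:kernel} some $q_{DE}(w)$ is nonzero, and Lemma \ref{l:leading} gives (i).
By Lemma \ref{l:leading} we have $q_{DE}(e_{-\beta}w)=0$ for all $D,E$, and Lemma \ref{l:kernel} gives (ii).
\end{proof}

\section{Quadratic forms on a nilradical}\label{s:forms}

\begin{subsec}\label{ss:semi}
Let $P$ be the stabilizer of $[z]\in\PP$.
It is a parabolic subgroup with Lie algebra $\fp=\{\xi\in\fg\mid\xi z\in V[0]\}\supset\fu^-$.
Its nilradical $\fn=\fp^\perp$ has the basis $e_{-\beta}$, $\beta\in R_1$, where
$R_1=\{\beta\in R^+\mid e_\beta z\ne0\}$.
Let $y_\beta$ be the corresponding coordinates on $\fn$; the function $y_\beta$ has weight $\beta$.

By a {\em semi-invariant} we mean a $P$-eigenvector in $k[\fn]$.
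Since $P$ is connected, the factors of a semi-invariant are semi-invariants.
By Theorem \ref{t:Richardson}, every $P$-invariant rational function on $\fn$ is constant.
This has two familiar consequences
(cf.\ Sato and Kimura \cite[\S4]{SK}, and Fittouhi and Joseph \cite[\S2]{FJ}):
\begin{enumerate}
\item[(R1)] semi-invariants of the same weight are proportional;
\item[(R2)] pairwise non-proportional irreducible semi-invariants have linearly independent weights.
\end{enumerate}
Indeed, the quotient in (R1), or the Laurent monomial given by an integral relation in (R2),
is $P$-invariant and hence constant.

We make two more observations.
First, by \eqref{e:theta} the lattice $\sX$ is orthogonal to the roots of the Levi subgroup of $P$.
Hence a $\fu^-$-invariant weight vector in $k[\fn]$ with weight in $\sX$ is a semi-invariant.
Second, every linear semi-invariant is a multiple of some $y_\alpha$ with $\alpha\in S$.
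Indeed, it vanishes on $[\fu^-,\fn]$; and a non-simple root $\beta\in R_1$ is a sum of two positive roots,
at least one of them in $R_1$, so that $e_{-\beta}\in[\fu^-,\fn]$.
\end{subsec}

\begin{subsec}
Let $w\in N_\theta$.
The map $\fg/\fp\to V/V[0]$, $\xi\mapsto\xi z$, is injective and commutes with $\fu^-$.
By Corollary \ref{c:leading}(ii) there is a unique linear map $\phi\colon\fu^-\to\fg/\fp$
with $\xi w\equiv\phi(\xi)z$ modulo $V[0]$, and it satisfies
\begin{equation}\label{e:cocycle}
\phi([\eta,\xi])=[\eta,\phi(\xi)]-[\xi,\phi(\eta)]\quad\text{for }\xi,\eta\in\fu^-.
\end{equation}
We define a quadratic form $s_w$ on $\fn$, depending linearly on $w$, by
\[ s_w(\xi)=(\phi(\xi),\xi). \]
For each ordered pair $\beta,\beta'\in R_1$ with $\beta+\beta'=\theta$, write $e_{-\beta}w=c_\beta\,e_{\beta'}z$.
Then, with the sums taken over all such pairs, we have
\begin{equation}\label{e:s}
s_w=\sum c_\beta\,y_\beta\,y_{\beta'}=\tfrac12\sum(c_\beta+c_{\beta'})\,y_\beta\,y_{\beta'},
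\end{equation}
and \eqref{e:q} takes the form
\begin{equation}\label{e:q-s}
q_{DE}(w)=a\otimes z_E+z_D\otimes a'+\sum(c_\beta+c_{\beta'})\,e_\beta z_D\otimes e_{\beta'}z_E
\end{equation}
for some vectors $a\in V_D$, $a'\in V_E$ of degree $\theta$, depending on $D$ and $E$.
\end{subsec}

\begin{lemma}\label{l:form}
If $0\ne w\in N_\theta$ and $\theta\notin S$, then $s_w$ is a nonzero semi-invariant of weight $\theta$.
\end{lemma}

\begin{proof}
Suppose that $s_w=0$. Then $q_{DE}(w)=a\otimes z_E+z_D\otimes a'$ by \eqref{e:s} and \eqref{e:q-s}.
By Lemma \ref{l:leading}, for $\alpha\in S$ we have $e_{-\alpha}a\otimes z_E+z_D\otimes e_{-\alpha}a'=0$.
The two summands have different bidegrees, because $\theta\ne\alpha$.
So $a$ is killed by all $e_{-\alpha}$, and having nonzero degree, it is zero.
This holds for all $D,E$, and Lemma \ref{l:kernel} gives $w\in W_\theta\cap k\,e_\theta z=0$, a contradiction.

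By \eqref{e:cocycle}, for $\eta\in\fu^-$ the derivative of $s_w$ at $\xi$ in the direction $[\eta,\xi]$ is
\[ ([\eta,\phi(\xi)],\xi)-([\xi,\phi(\eta)],\xi)+(\phi(\xi),[\eta,\xi]). \]
Since the Killing form is invariant, the middle term is zero and the other two cancel.
Thus $s_w$ is $\fu^-$-invariant. Its weight $\theta$ lies in $\sX$, so it is a semi-invariant.
\end{proof}

\begin{proposition}\label{p:independent}
The set $\Psi$ is linearly independent, and $\dim N_\theta=1$ for all $\theta\in\Psi$.
\end{proposition}

\begin{proof}
If $\theta\in\Psi\smallsetminus S$, then $\dim N_\theta=1$ by Lemma \ref{l:form} and (R1).
If $\alpha\in\Psi\cap S$, then $0<\dim W_\alpha=|\sD(\alpha)|-1$.
By Lemma \ref{l:weights}(i) we get $|\sD(\alpha)|=2$ and $\dim N_\alpha=1$.

Let $0\ne w\in N_\theta$.
If $\hgt\theta\ge3$, then the semi-invariant $s_w$ is irreducible,
because the weight of a product of two linear semi-invariants has height 2.
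If $\hgt\theta=2$, then $s_w$ is a product of two linear semi-invariants by \eqref{e:s}.
If $\hgt\theta=1$, then $\theta\in S\cap R_1\cap\sX$, so $y_\theta$ is a linear semi-invariant.
By (R2), a linear relation in $\Psi$ can therefore involve only elements of height $\le2$.

These elements lie in an open half-space.
So it suffices to check that $(\theta,\theta')\le0$ for any two distinct ones.
This is clear unless some simple root $\alpha$ occurs in both.

Suppose first that one of them is of the form $\theta=\alpha+\beta$ with $\beta\in S$ orthogonal to $\alpha$.
Let $0\ne w\in N_\theta$; then $c_\alpha+c_\beta\ne0$ by Lemma \ref{l:form}.
The equality $e_{-\beta}e_{-\alpha}w=e_{-\alpha}e_{-\beta}w$ says that
$c_\alpha(\mu,\beta)=c_\beta(\mu,\alpha)$ for $\mu=\lambda_D$, and hence for all $\mu\in\sX$.
Taking $\mu=\theta$ we get $c_\alpha(\beta,\beta)=c_\beta(\alpha,\alpha)\ne0$, so $\alpha^\vee=\beta^\vee$ on $\sX$.
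One of $\alpha,\beta$ does not occur in $\theta'$.
Therefore $\langle\theta',\alpha^\vee\rangle=\langle\theta',\beta^\vee\rangle\le0$, as required.

Note that if $2\alpha\in\Psi$, then $V[2\alpha]\ne0$, so by Lemma \ref{l:weights}(i)
one of the numbers $\langle\lambda_D,\alpha^\vee\rangle$ is 2 and the others are 0.
In that case $\alpha\notin\Psi$, and $\alpha^\vee$ is even on $\sX$ by \eqref{e:theta}.
Hence we may now assume that $\theta'=\alpha+\beta$ with $\beta\in S$ adjacent to $\alpha$.
Three possibilities for $\theta$ remain.

(a) $\theta=\alpha+\beta'$ with $\beta'\neq\beta$ adjacent to $\alpha$.
Then $(\theta,\theta')\le(\alpha,\alpha)+(\alpha,\beta)+(\alpha,\beta')\le0$.

(b) $\theta=2\alpha$. Then $\langle\theta',\alpha^\vee\rangle$ is even and less than 2, so it is $\le0$.

(c) $\theta=\alpha$. Write $\sD(\alpha)=\{D^+,D^-\}$.
By \eqref{e:theta} we have $\theta_{D^+}+\theta_{D^-}=2$, so $\theta_{D^\pm}\ge0$ by Corollary \ref{c:leading}(i).
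Since $\langle\theta,\beta^\vee\rangle<0$, there is $E\in\sD(\beta)$ with $\theta_E<0$; thus $E\ne D^\pm$.
Let $0\ne w'\in N_{\theta'}$.
By Lemma \ref{l:form} and \eqref{e:q-s}, both $q_{D^+E}(w')$ and $q_{D^-E}(w')$
have a nonzero component of bidegree $(\alpha,\beta)$.
By Lemma \ref{l:leading} we have $\dv\theta'\le D^++E$ and $\dv\theta'\le D^-+E$.
Hence $\langle\theta',\alpha^\vee\rangle=\theta'_{D^+}+\theta'_{D^-}\le0$.
\end{proof}

\begin{theorem}\label{t:orbit}
A point of $\PP$ is of type $Y$ if and only if it lies in $Y=G\cdot[f]$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:embedding} and Subsection \ref{ss:slice}, it suffices to show that $T$ is transitive on $M$.
For each $\theta\in\Psi$ choose a linear form $\pi_\theta$ on $V[\theta]$ that is nonzero on the line $N_\theta$,
and extend it by zero to the other degrees.
We obtain a map
\[ \pi=(\pi_\theta)\colon M\to k^\Psi,\qquad \pi_\theta(t*v)=\theta(t)\,\pi_\theta(v). \]
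It is injective: if $v-v'$ has a leading term of degree $\theta$, then $\pi_\theta(v)\ne\pi_\theta(v')$.
Since $\Psi$ is linearly independent, the homomorphism $T\to(k^\times)^\Psi$ is surjective.
So it remains to show that $\pi(M)\subset(k^\times)^\Psi$.

Suppose that $v\in M$ and $\pi_\theta(v)=0$.
Choose $t\in T$ with $\theta(t)\ne1$ and $\theta'(t)=1$ for all other $\theta'\in\Psi$.
Since $\pi$ is injective, $t*v=v$.
Thus $t$ fixes $[v]$, and $\chi_D(t)=\lambda_D(t)^{-1}$ for all $D$.
Since $\theta\in\sX$, condition (B) and \eqref{e:theta} give $1=\chi^{\dv\theta}(t)=\theta(t)^{-1}$, a contradiction.
\end{proof}

\section{Construction of an equivariant model}\label{s:models}

\begin{subsec}\label{ss:star}
Let $k_0\subset k$ be any subfield.
Since the characteristic is 0, it is the fixed field of $\Gamma=\Aut(k/k_0)$.
Let $G_0$ be a $k_0$-model of $G$, and let $\sigma_\gamma$ denote the action of $\gamma\in\Gamma$ on $G(k)=G_0(k)$.
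Choose a finite Galois extension $k_1/k_0$ in $k$ that splits $G_0$.
As all Borel pairs are conjugate, we may assume that $T$ and $B$ are defined over $k_1$, with $T$ split.
Choose elements $g_\gamma\in G_0(k_1)$, depending only on $\gamma|_{k_1}$,
such that $g_1=1$ and $g_\gamma\,\sigma_\gamma(B)\,g_\gamma^{-1}=B$.
The $*$-action on the characters of $B$ is given by
\[ (\ve_\gamma\lambda)(b)=\gamma\big(\lambda(\sigma_\gamma^{-1}(g_\gamma^{-1}b\,g_\gamma))\big). \]
It preserves $S$ and factors through $\Gal(k_1/k_0)$.
If it preserves $\sX$, then it acts on the pairs consisting of an element of $\Hom(\sX,\Q)$ and a subset of $S$.
\end{subsec}

\begin{theorem}\label{t:main}
Let $Y=G/H$ be a spherical homogeneous space of a connected reductive group $G$
over an algebraically closed field $k$ of characteristic 0,
and let $G_0$ be a model of $G$ over a subfield $k_0\subset k$. Suppose that
\begin{enumerate}
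\item[\rm(i)] the $*$-action of $\Gamma$ preserves $\sX$, $\Omone$, and $\Omt$, and
\item[\rm(ii)] the subgroup $H$ is spherically closed.
\end{enumerate}
Then there exists a $G_0$-equivariant $k_0$-model $Y_0$ of $Y$.
\end{theorem}

Condition (i) holds trivially for an inner form, so this contains Theorem \ref{t:intro}.

\begin{proof}
Recall that we may take $G$ semisimple and simply connected.
As in \cite[Lemma 9.3]{Borovoi}, we order each fiber of $\zeta\colon\sD\to\Omega$
and lift the action of $\Gamma$ on $\Omega$ to the action on $\sD$ that respects these orderings.
Then $\gamma(\dv\theta)=\dv(\ve_\gamma\theta)$ for $\theta\in\sX$,
and $\lambda_{\gamma D}=\ve_\gamma\lambda_D$ by Lemma \ref{l:weights}.

Define a $\gamma$-semilinear ring automorphism $j_\gamma$ of $k[G]$ by
\[ (j_\gamma F)(g)=\gamma\big(F(\sigma_\gamma^{-1}(g_\gamma^{-1}g))\big). \]
It maps $V_\lambda$ onto $V_{\ve_\gamma\lambda}$, and for right translations we have
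$j_\gamma(gF)=\sigma_\gamma(g)\,j_\gamma F$.
We obtain a $\gamma$-semilinear automorphism
\[ \mu_\gamma\colon\PP\to\PP,\quad [v]\mapsto[v'],\quad\text{where } v'_{\gamma D}=j_\gamma v_D, \]
such that $\mu_\gamma(g\cdot x)=\sigma_\gamma(g)\cdot\mu_\gamma(x)$.
By Schur's lemma, $j_\gamma j_{\gamma'}$ and $j_{\gamma\gamma'}$ are proportional on each $V_D$,
so $\mu_\gamma\mu_{\gamma'}=\mu_{\gamma\gamma'}$.
The spaces $V_D$ are defined over $k_1$, and $j_\gamma$ restricts to an automorphism of $k_1[G_0]$
that depends only on $\gamma|_{k_1}$.
By Galois descent of projective varieties along $k_1/k_0$ (see \cite[Lemma 2.12]{BS}),
the action $\mu$ comes from a $G_0$-equivariant $k_0$-model $\PP_0$ of $\PP$.

Let $[v]$ be a point of type $Y$ with stabilizer $K$.
Then $[v']=\mu_\gamma[v]$ has stabilizer $\sigma_\gamma(K)$,
which acts on $v'_{\gamma D}$ by the character $\gamma\circ\chi_D\circ\sigma_\gamma^{-1}$.
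Since $\gamma$ preserves $\dv\sX$, the point $[v']$ satisfies (B).
It satisfies (A), because $j_\gamma$ maps the $K$-eigenvectors onto the $\sigma_\gamma(K)$-eigenvectors
and maps $v^d$ to $(v')^{\gamma d}$.

By Theorem \ref{t:orbit}, the locally closed subvariety $Y\subset\PP$ is therefore $\Gamma$-stable.
So are the ideals of its closure and of its boundary.
Since $k^\Gamma=k_0$, these ideals are defined over $k_0$.
Thus $Y$ comes from a $G_0$-stable subvariety $Y_0\subset\PP_0$.
\end{proof}

\section{The number of models, and models of embeddings}\label{s:complements}

In this section $k$ is an algebraic closure of $k_0$, and we keep the hypotheses of Theorem \ref{t:main}.
Since $(gf_D)(1)=f_D(g)$, the color $D$ is cut out in $Y\subset\PP$ by the equation $v_D(1)=0$.

\begin{corollary}[\rm cf.\ {\cite[Theorems 0.4 and 9.17]{Borovoi}}]\label{c:number}
The group $\Aut^G(Y)$ maps isomorphically onto the group $\Aut_\Omega(\sD)$
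of permutations of $\sD$ that preserve $\zeta$.
The isomorphism classes of $G_0$-equivariant $k_0$-models of $Y$ form a principal homogeneous space of
\[ H^1(\Gamma,\Aut_\Omega(\sD))\simeq\prod_\omega\Hom(\Gamma_\omega,\Z/2\Z), \]
where $\omega$ runs over representatives of the $\Gamma$-orbits in $\Omt$,
the group $\Gamma_\omega$ is the stabilizer of $\omega$, and homomorphisms are continuous.
\end{corollary}

\begin{proof}
Since $H$ is spherically closed, $\Aut^G(Y)$ embeds into $\Aut_\Omega(\sD)$.
A permutation in $\Aut_\Omega(\sD)$ preserves the weights $\lambda_D$ and the lattice $\dv\sX$.
So the corresponding permutation of the factors of $\PP$ preserves $Y$ by Theorem \ref{t:orbit},
and it induces the given permutation of the colors.
The second assertion now follows as in \cite{Borovoi}:
the models of the quasi-projective $G$-variety $Y$ are the twists of $Y_0$ \cite[III.1.3]{Serre},
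and Shapiro's lemma applies to the permutation module $\Aut_\Omega(\sD)=(\Z/2\Z)^{\Omt}$.
\end{proof}

\begin{corollary}[\rm cf.\ {\cite[Corollary 0.5 and Theorem 0.6]{Borovoi}}]\label{c:embeddings}
Let $G_0$ be an inner form, and let $Y'$ be a normal $G$-variety containing $Y$ as a dense open orbit.
Then the model $Y_0$ constructed above extends to a $G_0$-equivariant $k_0$-model of $Y'$.
If $\sN_G(H)=H$, then both models are unique up to a unique isomorphism.
\end{corollary}

\begin{proof}
We follow Huruguen \cite{Huruguen} and \cite[Section 10]{Borovoi}.
The variety $Y'$ is covered by open {\em simple} embeddings of $Y$, that is, embeddings with only one closed orbit,
and these are quasi-projective \cite{Sumihiro}.
We use two facts from the Luna--Vust theory \cite[Theorem 2.3 and Corollary 1.8]{Knop-LV}.
A simple embedding is determined by the valuations of its $G$-stable prime divisors
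together with the set of colors whose closures contain the closed orbit.
A $G$-invariant valuation of $k(Y)$ is determined by its values on the $B$-eigenfunctions.

Since $G_0$ is an inner form, $\Gamma$ acts trivially on $\sX$ and on $\sD$.
The semilinear automorphism $g_\gamma\circ\mu_\gamma$ of $Y$ therefore preserves each line of $B$-eigenfunctions,
and hence each $G$-invariant valuation.
It also preserves each color, because $(g_\gamma\,j_\gamma v_D)(1)=\gamma(v_D(1))$.
So it extends to every simple embedding, and so does $\mu_\gamma$.
As $Y$ is dense in $Y'$, the extensions glue to an action of $\Gamma$ on $Y'$.
On an open subgroup of $\Gamma$ this action comes from a model,
since the embedding $Y\hookrightarrow Y'$ is defined over a finite extension of $k_0$.
We descend the $\Gamma$-stable quasi-projective open subsets and glue them.

If $\sN_G(H)=H$, then $\Aut^G(Y')\subset\Aut^G(Y)=\{1\}$.
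The semilinear automorphisms defined by two models then coincide, which proves the uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akhiezer}
D.~Akhiezer, {\em Satake diagrams and real structures on spherical varieties},
Internat. J. Math. {\bf 26} (2015), no.~12.

\bibitem{AB}
V.~Alexeev and M.~Brion, {\em Moduli of affine schemes with reductive group action},
J. Algebraic Geom. {\bf 14} (2005), 83--117.

\bibitem{ACF}
R.~Avdeev and S.~Cupit-Foutou, {\em New and old results on spherical varieties via moduli theory},
Adv. Math. {\bf 328} (2018), 1299--1352; arXiv:1508.00268.

\bibitem{BS}
A.~Borel and J.-P.~Serre, {\em Th\'eor\`emes de finitude en cohomologie galoisienne},
Comment. Math. Helv. {\bf 39} (1964), 111--164.

\bibitem{Borovoi}
M.~Borovoi, {\em Equivariant models of spherical varieties}, with an appendix by G.~Gagliardi,
Transform. Groups {\bf 25} (2020), 391--439; arXiv:1710.02471.

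\bibitem{BG}
M.~Borovoi and G.~Gagliardi, {\em Existence of equivariant models of spherical varieties and other $G$-varieties},
Int. Math. Res. Not. IMRN (2022); arXiv:1810.08960.

\bibitem{BL}
P.~Bravi and D.~Luna, {\em An introduction to wonderful varieties with many examples of type ${\sf F}_4$},
J. Algebra {\bf 329} (2011), 4--51.

\bibitem{Brion}
M.~Brion, {\em The total coordinate ring of a wonderful variety},
J. Algebra {\bf 313} (2007), 61--99.

\bibitem{CF-wonderful}
S.~Cupit-Foutou, {\em Wonderful varieties: a geometrical realization}, arXiv:0907.2852.

\bibitem{CF-real}
S.~Cupit-Foutou, {\em Anti-holomorphic involutions and spherical subgroups of reductive groups},
Transform. Groups {\bf 20} (2015), 969--984.

\bibitem{FJ}
Y.~Fittouhi and A.~Joseph, {\em Weierstrass sections for parabolic adjoint action in type $A$},
arXiv:2001.00447.

\bibitem{Foschi}
A.~Foschi, {\em Vari\'et\'es magnifiques et polytopes moment}, thesis, Universit\'e Grenoble I, 1998.

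\bibitem{Huruguen}
M.~Huruguen, {\em Toric varieties and spherical embeddings over an arbitrary field},
J. Algebra {\bf 342} (2011), 212--234.

\bibitem{Knop-LV}
F.~Knop, {\em The Luna--Vust theory of spherical embeddings},
Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, Madras, 1991, 225--249.

\bibitem{Knop-Aut}
F.~Knop, {\em Automorphisms, root systems, and compactifications of homogeneous varieties},
J. Amer. Math. Soc. {\bf 9} (1996), 153--174.

\bibitem{Losev}
I.~V.~Losev, {\em Uniqueness property for spherical homogeneous spaces},
Duke Math. J. {\bf 147} (2009), 315--343.

\bibitem{Luna}
D.~Luna, {\em Grosses cellules pour les vari\'et\'es sph\'eriques},
Algebraic Groups and Lie Groups, Cambridge Univ. Press, 1997, 267--280.

\bibitem{Richardson}
R.~W.~Richardson, {\em Conjugacy classes in parabolic subgroups of semisimple algebraic groups},
Bull. London Math. Soc. {\bf 6} (1974), 21--24.

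\bibitem{SK}
M.~Sato and T.~Kimura, {\em A classification of irreducible prehomogeneous vector spaces
and their relative invariants}, Nagoya Math. J. {\bf 65} (1977), 1--155.

\bibitem{Serre}
J.-P.~Serre, {\em Galois Cohomology}, Springer-Verlag, Berlin, 1997.

\bibitem{Sumihiro}
H.~Sumihiro, {\em Equivariant completion}, J. Math. Kyoto Univ. {\bf 14} (1974), 1--28.

\end{thebibliography}

\end{document}
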